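\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Ob}{{\overline O}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

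\title[Finiteness of Galois cohomology]{Finiteness of Galois cohomology over fields with finitely many power classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over a field $K$ whose characteristic does not divide the order $m$ of the Weyl group. Assume that $L^\times/L^{\times m}$ is finite for every finite separable extension $L/K$. I.~Rapinchuk asked whether $H^1(K,G)$ must then be finite. We prove that it is, provided $G$ has no factor of type $E_6$. We also treat some simply connected groups of type $E_6$, including the quasi-split ones. The main step is a Hasse principle for torsors over $K$, which holds in particular for anisotropic groups of type $E_8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perfect field $K$ is of type (F) if it has finitely many extensions of each degree. Borel and Serre~\cite{BS} proved that over such a field $H^1(K,G)$ is finite for every linear algebraic group $G$. In~\cite{Ra}, I.~Rapinchuk considered the following weaker condition on a field $K$, where $m$ is prime to $\Char(K)$:
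\begin{equation}\label{e.F}
\text{$L^\times/L^{\times m}$ is finite for every finite separable extension $L/K$.}
\end{equation}
He called these fields of type $(\mathrm F'_m)$. He showed that if $G$ is semisimple and $m$ is the order of the automorphism group of its root system, then $H^1(K,T)$ is finite for every maximal torus $T\subset G$. At the end of \cite[\S3]{Ra} he asked whether $H^1(K,G)$ itself is finite.

Condition~\eqref{e.F} bounds only the number of solvable extensions. There are fields which satisfy it for all $m$ and are not of type (F); see~\cite{FJ}. The argument of Borel and Serre needs a finite list of maximal tori, so it carries over only when the Weyl group is solvable. Steinberg's theorem~\cite{St} gives a positive answer for fields of dimension $\le 1$, but fields satisfying~\eqref{e.F} can have any cohomological dimension. Our main result answers the question for every type except $E_6$.

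\begin{thm}\label{thm1}
Let $G$ be a semisimple group over a field $K$ and let $m$ be the order of its Weyl group. Suppose that $m$ is prime to $\Char(K)$, that $K$ satisfies~\eqref{e.F}, and that either

\smallskip
(a) $G$ has no factor of type $E_6$, or

\smallskip
(b) $G$ is simply connected, and each of its factors of type $E_6$ either has trivial Tits algebra or is of inner type with Tits algebra of index $3$.

\smallskip\noindent
Then $H^1(K,G)$ is finite.
\end{thm}

Case (b) includes all quasi-split simply connected groups. The other groups of type $E_6$ are not covered, and for them the question remains open; see Remark~\ref{rem.E6}. Since the automorphism group of a connected Dynkin diagram is solvable, case (a) has the following consequence.

\begin{cor}
Let $\Phi\ne E_6$ be an irreducible root system, and let $K$ satisfy~\eqref{e.F} with $m=|W(\Phi)|$ prime to $\Char(K)$. Then there are only finitely many isomorphism classes of absolutely almost simple $K$-groups of type $\Phi$. \qed
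\end{cor}

We will deduce Theorem~\ref{thm1} from a Hasse principle. Valuations in this paper are Krull valuations of any rank.

\begin{thm}\label{thm2}
Let $G$ be an absolutely almost simple simply connected $K$-group, with $K$ and $m$ as in Theorem~\ref{thm1}. Assume that $G$ is not of trialitarian type, and that its Tits algebra is trivial if it is of type $E_6$. Then the map
\[ H^1(K,G)\longrightarrow \prod_v H^1(K_v,G)\times\prod_R H^1(R,G) \]
is injective. Here $K_v$ ranges over the henselizations of $K$ whose value group is not $m$-divisible, and $R$ over the real closures of $K$. Finitely many of these fields suffice.
\end{thm}

The closest earlier results are the Hasse principle of Kneser, Harder and Chernousov over number fields \cite[Chapter 6]{PR} and that of Scheiderer~\cite{Sch} over fields of virtual cohomological dimension one. In those settings a nontrivial local torsor occurs only over a real closed field, where it splits over a quadratic extension. In Theorem~\ref{thm2} the local torsors are much more varied. For example, a group of type $E_8$ may come from a nontoral subgroup $(\bbZ/5)^3$ at one place and from $(\bbZ/3)^5$ at another.

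The arithmetic input is Pstr\k{a}gowski's proof~\cite{Ps} of Efrat's Elementary Type Conjecture, which yields a local-global principle for Brauer groups (\S\ref{s.val}). To pass from Brauer groups to $G$, we connect every torsor to the trivial one by a chain of twists along maximal tori (\S\ref{s.chain}). Two locally isomorphic torsors then become nearby members of one rational family, and we join them by a rational curve along which the family is unramified (\S\ref{s.first}). The use of Bruhat--Tits theory to show that a family of torsors over a line is constant goes back to Gille~\cite{Gi1}. Over henselian fields (\S\ref{s.hens}) we use the reduction to a finite subgroup of a torus normalizer due to Chernousov, Gille and Reichstein~\cite{CGR}, and the loop torsors of Gille and Pianzola~\cite{GP}.

\section{Preliminaries}\label{s.prel}

We fix a finite set $\Sigma$ of primes containing $2$. A finite group is a \emph{$\Sigma$-group} if all prime factors of its order lie in $\Sigma$. A \emph{$\Sigma$-torus} is a torus split by a Galois cover whose group is a $\Sigma$-group. \emph{The Weyl groups of all reductive groups below are assumed to be $\Sigma$-groups.} ``Simple'' means absolutely almost simple. Maximal tori of simple groups, and of inner forms of split groups, are $\Sigma$-tori. We write ${}^EH$ for the twist of a group $H$ by an $H$-torsor $E$.

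Our induction passes through residue fields whose characteristic may lie in $\Sigma$, so we need a variant of~\eqref{e.F}. Call a field $K$ \emph{$\Sigma$-finite} if, for every finite extension $L/K$ and every $\ell\in\Sigma$, the group $L^\times/L^{\times\ell}$ is finite and $L$ has finitely many cyclic extensions of degree $\ell$. If $\Char(K)\notin\Sigma$, this is condition~\eqref{e.F} for $m=\prod_{\ell\in\Sigma}\ell$; see \cite[\S2]{Ra}. If $\Char(K)\in\Sigma$, it forces $K$ to be perfect.

The residue field of any valuation on a $\Sigma$-finite field is $\Sigma$-finite. Indeed, power classes and finite extensions lift, and Artin--Schreier extensions lift to cyclic ones (after adjoining a root of unity, in mixed characteristic).

\begin{lem}\label{l.fin}
Let $K$ be $\Sigma$-finite.

(a) $H^1(K,A)$ is finite if $A$ is a solvable finite \'etale $\Sigma$-group or a $\Sigma$-torus. $H^2(K,A)$ is finite if $A$ is a finite $\Sigma$-group of multiplicative type.

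(b) Let $G$ be simple. Only finitely many classes $[X]\in H^1(K,G)$ are such that ${}^XG$ has a maximal torus with solvable splitting field.

(c) Let $Z$ be a smooth affine $K$-group such that $Z^0$ is reductive and $Z/Z^0$ is a solvable $\Sigma$-group. Suppose that for each $Z$-torsor $X$ the radical of ${}^XZ^0$ is a $\Sigma$-torus, and the simply connected cover of its derived group has finite $H^1$. Then $H^1(K,Z)$ is finite.
\end{lem}

\begin{proof}
A finite extension of $K$ has finitely many Galois extensions with a given solvable $\Sigma$-group. This proves (a) for $H^1$ of finite groups, and hence for tori. The assertion on $H^2$ is \cite[Theorem 1.1]{Ra}. If $\Char(K)\in\Sigma$, the infinitesimal parts contribute nothing, because $K$ is perfect.

In (b), fix a maximal torus $T\subset G$ with normalizer $N$. The torsor $X$ reduces to $N$, with twisted torus $T'$ split by one of finitely many fields. The associated $N/T$-torsor splits as soon as $T$ and $T'$ do, so it has finitely many possibilities. The corresponding fibers of $H^1(K,N)\to H^1(K,N/T)$ are images of the finite groups $H^1(K,T')$.

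In (c), twisting and (a) reduce us to the connected case. Now use the central isogeny from the product of the radical and the simply connected cover, and apply (a) again.
\end{proof}

We will use the following construction twice; cf.~\cite{We}. Let $L/K$ be a separable quadratic extension with automorphism $\sigma$, let $X$ be a torsor under a semisimple $K$-group $G$, and let $x\in X(L)$. Write
\begin{equation}\label{e.quad}
\sigma(x)=xg,\qquad\text{so that }\sigma(g)=g^{-1}.
\end{equation}
If $g$ is regular semisimple, the unique maximal torus $T$ containing $g$ is $\sigma$-stable, and so is $xT\subset X_L$. Thus $xT$ descends to a $T$-torsor over $K$. The same works for a quadratic \'etale extension of rings, if $g$ is regular semisimple in every fiber.

\begin{lem}\label{l.st}
Let $K$ be an infinite field.

(a) If $G$ is adjoint semisimple and $H^1(K,T)=0$ for some maximal torus $T\subset G$, then $G$ is quasi-split.

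(b) Suppose $\cd_\ell(K)\le1$, and $K$ is perfect if $\ell=\Char(K)$. Then $H^1(K,T)$ has no $\ell$-torsion for any torus $T$. If $\ell=2$, a torsor under a semisimple group which splits over a separable quadratic extension is trivial.
\end{lem}

\begin{proof}
(a) By Steinberg's theorem, $T$ embeds in the quasi-split inner form of $G$, and $G$ is the twist of that form by a class in $H^1(K,T)$. See \cite[\S11]{St} and \cite[Proposition 6.19]{PR}, and \cite[8.6]{BSp} for imperfect fields.

(b) The group $H^1(K,T)$ is $\ell$-divisible and of finite exponent. For the last assertion use~\eqref{e.quad}: the element $g$ is regular semisimple for general $x$, and the class of $xT$ is killed by $2$.
\end{proof}

\section{Valuations and a theorem of Pstr\k{a}gowski}\label{s.val}

For a valuation $v$ on $K$ we denote the value group by $vK$, the residue field by $\kappa(v)$ and a henselization by $K_v$. Put
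\[ r(v)=\sum_{\ell\in\Sigma}\dim_{{\mathbb F}_\ell} vK/\ell\, vK,\qquad \delta(K)=\sup_v r(v). \]
We call $v$ \emph{essential} if $r(v)>0$, and \emph{inessential} otherwise. If $K$ is $\Sigma$-finite, then $\delta(K)$ is finite. It does not change under finite extensions, and composing valuations shows that
\begin{equation}\label{e.delta}
\delta(\kappa(v))\le\delta(K)-r(v).
\end{equation}
An essential valuation is \emph{minimal} if all its proper coarsenings are inessential.

\begin{lem}\label{l.min}
A $\Sigma$-finite field has finitely many orderings and finitely many minimal essential valuations. Every essential valuation refines a minimal one.
\end{lem}

\begin{proof}
The claim about orderings holds because $2\in\Sigma$. Let $m_0=\prod_{\ell\in\Sigma}\ell$ and let $v$ be essential. Since $vK/m_0$ is finite, there is a largest convex subgroup of $vK$ which does not surject onto $vK/m_0$. It defines a minimal essential coarsening of $v$.

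Let $v_1,\dots,v_s$ be distinct minimal essential valuations. They are pairwise incomparable, and their common coarsenings are inessential. Hence each class in $v_iK/m_0$ has a representative which vanishes in the value group of every common coarsening of $v_i$ with another $v_j$. By Ribenboim's approximation theorem~\cite{Ri}, the finite group $K^\times/K^{\times m_0}$ surjects onto $\prod_i v_iK/m_0$. This bounds $s$.
\end{proof}

A henselian field $(K,v)$ of residue characteristic $p\ge0$ will be called \emph{mild} if $r(v)<\infty$ and, when $p\in\Sigma$, the fields $K$ and $\kappa(v)$ are perfect, $vK$ is $p$-divisible and $\cd_p(K)\le1$. Algebraic extensions of mild fields are mild. The next lemma is a variant of a lemma of Pop~\cite{Po}.

\begin{lem}\label{l.mild}
Let $K$ be $\Sigma$-finite, and let $v$ be inessential or minimal essential. Then either $K_v$ is mild, or $v$ is \emph{of $p$-adic type}. The latter means that $v$ is the composite of an inessential valuation $v_0$ of residue characteristic $0$ and a discrete valuation of $\kappa(v_0)$ with finite residue field. In that case $v$ is essential.
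\end{lem}

\begin{proof}
We may assume that $p\in\Sigma$. If $\Char(K)=p$, then $K$ is perfect and $K_v$ is mild. So let $\Char(K)=0$. Let $v_0$ be the finest coarsening of $v$ with residue characteristic $0$, and $v_1$ the coarsest one with residue characteristic $p$. Then $v_0$ is inessential, and $v_1$ induces a rank one valuation on $\kappa(v_0)$. Let $\hat k$ be the completion, with valuation ring $A$ and maximal ideal $\fm$. The group $\hat k^\times/\hat k^{\times p}$ is finite, say of order $s$.

Suppose $\hat k$ is discretely valued, with uniformizer $\pi$. Two units $1+\pi a$ with different residues of $a$ lie in different $p$-th power classes. So the residue field is finite, and $v=v_1$ is of $p$-adic type.

Otherwise choose nonzero $c_1,\dots,c_{s+1}\in\fm$ such that $c_i^2\mid c_{i+1}$ and $c_{s+1}^{2p}\mid p$. Given $a\in A$, there are $i<j$ and $y\in\fm$ with
\[ (1+c_i^pa)/(1+c_j^pa)=(1+y)^p. \]
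Then $c_i^pa\equiv y^p \pmod{c_i^{2p}}$, so $a$ is a $p$-th power modulo $c_1^p$. By iteration, $a$ is a $p$-th power modulo $p$. Thus $\hat k$ is perfectoid. Its value group is therefore $p$-divisible, and $\cd_p(\hat k)\le1$ by tilting \cite[Lemma 3.2, Theorem 3.7]{Sc}. Since $v_0K$ is $p$-divisible and $\kappa(v_1)$ is perfect, $K_v$ is mild.
\end{proof}

\begin{thm}[{\cite[Theorem 1.1]{Ps}}]\label{t.etc}
Let $L$ be a field of characteristic $\ne\ell$ containing $\mu_\ell$, and let $L(\ell)$ be its maximal pro-$\ell$ extension. Suppose $\Gal(L(\ell)/L)$ is finitely generated. Then it is the free pro-$\ell$ product of finitely many subgroups. Each of them is isomorphic to $\bbZ_\ell$, or has order $2$, or is the decomposition group of a valuation with nontrivial inertia group in $L(\ell)/L$. \qed
\end{thm}

\begin{cor}\label{c.br}
Let $L$ be $\Sigma$-finite. A nonzero $\Sigma$-torsion class $\alpha\in\Br(L)$ stays nonzero over a real closure of $L$ or over $L_u$ for some essential valuation $u$.
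\end{cor}

\begin{proof}
We may assume that $\alpha$ has prime order $\ell$. Then $\ell\ne\Char(L)$, since otherwise $L$ would be perfect, and we may assume $\mu_\ell\subset L$. By the Merkurjev--Suslin theorem, $\alpha$ comes from $H^2(\Gal(L(\ell)/L),\mu_\ell)$. It is therefore nonzero on one of the free factors of Theorem~\ref{t.etc}. This factor is not $\bbZ_\ell$. If it has order $2$, its fixed field is Euclidean, and $\alpha$ survives over a real closure.

Suppose the factor is the decomposition group $D_u$ of $u$. If $u$ has residue characteristic $\ne\ell$, then $u$ is essential, because it has nontrivial inertia. If the residue characteristic is $\ell$, replace $u$ by its coarsest coarsening with this property. This only enlarges $D_u$.

In both cases the henselization of $L(\ell)$ at $u$ has $\ell$-divisible multiplicative group. This follows from Hensel's lemma, combined in the second case with the density of a rank one valued field in its henselization. So $D_u=\Gal(L_u(\ell)/L_u)$, and $\alpha$ survives over $L_u$. In the second case $L_u$ is then not mild, and $u$ is essential by Lemma~\ref{l.mild}.
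\end{proof}

\section{Torsors over henselian fields}\label{s.hens}

In this section $(K,v)$ is an infinite mild field, with valuation ring $R$ and residue characteristic $p$. Let $R^{sh}$ be the strict henselization of $R$, let $K^t$ be the maximal tamely ramified extension of $K$, and let $I$ be the inertia subgroup of $\Pi=\Gal(K^t/K)$. Note that $\cd_p(\Pi)\le1$ if $p>0$.

\begin{lem}\label{l.tame}
Let $p\in\Sigma$. If the quasi-split inner form of a reductive $K$-group $G$ splits over $K^t$, then so does some maximal $K$-torus of $G$.
\end{lem}

\begin{proof}
We may assume that $G$ is adjoint, and we argue by induction on $\dim G$. The absolute Galois group $P$ of $K^t$ is a pro-$p$ group of cohomological dimension $\le1$. Hence $G$ splits over $K^t$, by Lemma~\ref{l.st}.

Let $T\subset G$ be a maximal torus and $T_0$ its largest subtorus split by $K^t$. If $T_0\ne1$, apply the induction hypothesis to the centralizer of $T_0$. If $T_0=1$, then $P$ has no nonzero invariants in $T[n]$ for $n$ prime to $p$, so $H^1(K,T[n])=0$. Together with Lemma~\ref{l.st}(b) this gives $H^1(K,T)=0$. Thus $G$ is quasi-split, and we take a maximal torus of a Borel subgroup.
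\end{proof}

Let $H=H^0\rtimes\Delta$, where $H^0$ is a split semisimple $\bbZ$-group with split maximal torus $T$, and $\Delta$ is a group of order $\le2$ of pinned automorphisms. Put $N=N_H(T)$, $W=N/T$ and $\nu=2|W|^2$. Let $e$ be the prime-to-$p$ part of $2|W|$. As in \cite[\S4]{CGR}, we consider the finite group
\[ S=T[e](R^{sh})\cdot N(\bbZ)\subset H(R^{sh}). \]
For each $\ell\in\Sigma$ choose elements of $K^\times$ whose values form a basis of $vK/\ell\,vK$. List all of these as $a_1,\dots,a_r$, where $r=r(v)$. If $a_j$ was chosen for $\ell$, let $q_j$ be the $\ell$-part of $\nu$. Put $\mu=\prod_j\mu_{q_j}$, and let $\chi\colon\Pi\to\mu(K^t)$ be the Kummer cocycle of $(a_1,\dots,a_r)$. It induces an equivariant isomorphism $I/I^\nu\simeq\mu(K^t)$.

\begin{prop}\label{p.loop}
Let $E$ be an $H$-torsor over $K$ such that $E/H^0$ splits over $K^t$.

(a) $E$ is given by a cocycle $z\colon\Pi\to S$.

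(b) There are an $H$-torsor $\cE$ over $R$ and an $R$-homomorphism $\rho\colon\mu\to{}^{\cE}H$ such that $z|_I=\rho\circ\chi$ and $E$ is the twist of $\cE_K$ by $\rho\circ\chi$.

(c) If $v$ is inessential, then $E$ extends to $R$. So does any $N$-torsor whose associated $W$-torsor splits over $K^t$.
\end{prop}

\begin{proof}
(a) The group ${}^EH^0$ has a maximal torus split by $K^t$. This is automatic if $p\notin\Sigma$, and follows from Lemma~\ref{l.tame} otherwise. So $E$ reduces to an $N$-torsor whose $W$-torsor splits over $K^t$. By Hilbert's Theorem 90, any such $N$-torsor is given by a cocycle
\[ z_\sigma=t_\sigma n_\sigma\quad(\sigma\in\Pi),\qquad t_\sigma\in T(K^t),\quad n_\sigma\in N(\bbZ). \]
Let $T'$ be the twisted torus. The kernel of $N(\bbZ)\to W$ has exponent $2$, so $t^2$ is a cocycle in $T'$. If $p=2$, we can choose $n$ to be a homomorphism, since $\cd_2(\Pi)\le1$; then $t$ itself is a cocycle. The group $H^1(K,T')$ is killed by $|W|$ and has no $p$-torsion. In all cases, therefore, $t^e$ is the coboundary of an element of $T(K^t)$. That element has an $e$-th root in $T(K^t)$. Modifying $z$ by this root, we obtain $t^e=1$.

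(b) Since $I$ acts trivially on $S$, the restriction $z|_I$ is a homomorphism. The exponent of $S$ divides $\nu$, so $z|_I=\rho\circ\chi$ for some $\rho\colon\mu\to H$ defined over $R^{sh}$. The cocycle relation gives
\begin{equation}\label{e.rho}
z_\sigma\,\sigma(\rho(x))\,z_\sigma^{-1}=\rho(\sigma x)\qquad(x\in\mu(K^t)).
\end{equation}
It follows that $\sigma\mapsto\rho(\chi_\sigma)^{-1}z_\sigma$ is a cocycle which is trivial on $I$. It defines $\cE$, and $\rho$ descends to $R$ by~\eqref{e.rho}.

(c) Here $\mu=1$, so the cocycle found in (a) is trivial on $I$.
\end{proof}

\section{A first step towards the proof of Theorem~\ref{thm2}}\label{s.first}

Let $O$ be the intersection of a finite nonempty set of pairwise incomparable valuation rings of a field $F$, all with infinite residue fields. Then $O$ is a semilocal B\'ezout domain, and every $F$-point of a projective $O$-scheme extends to $O$. Let $\fm$ be the Jacobson radical of $O$ and put $\Ob=O/\fm$.

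We call $O$ \emph{Brauer-henselian} if the following holds for every finite extension $F'/F$. Let $O'$ be the integral closure of $O$ in $F'$. Then a $\Sigma$-torsion class in $\Br(F')$ vanishes whenever it vanishes over the henselizations of $F'$ at all maximal ideals of $O'$. The rings $O'$ inherit this property. \emph{In this section $O$ is Brauer-henselian.}

\begin{lem}\label{l.tori}
Let $T$ be a $\Sigma$-torus over $O$. Then $T(O)\to T(\Ob)$ is surjective and $H^1(O,T)\to H^1(\Ob,T)$ is injective. If $T_{\Ob}$ is split, then $H^1(F,T)=0$.
\end{lem}

\begin{proof}
Let $O_L/O$ be the minimal Galois cover splitting $T$, with group $\Gamma$ and fraction field $L$. Put $U=1+\fm O_L$. Let $\Gamma'\subset\Gamma$ be a subgroup, with ring of invariants $O'$. Hilbert's Theorem 90 shows that $H^1(\Gamma',U)=0$ and that $H^2(\Gamma',U)$ embeds in the kernel of $\Br(O')\to\Br(\overline{O'})$. An Azumaya algebra in this image splits over the henselizations, hence over the fraction field of $O'$. Its Severi--Brauer scheme then has an $O'$-point. So $H^2(\Gamma',U)=0$.

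By the theorem of Nakayama and Tate, $U$ and $X_*(T)\otimes U$ are cohomologically trivial. This proves the first two assertions.

If $T_{\Ob}$ is split, then $L/F$ splits completely in each henselization, so $H^2(\Gamma',L^\times)=0$ for all $\Gamma'$. The same argument now applies to $L^\times$.
\end{proof}

Recall that a regular element $x$ of the Lie algebra of an adjoint group scheme lies in the Lie algebra of a unique maximal torus \cite[XIV.3.18]{SGA3}. Over an infinite field every maximal torus arises in this way. Lifting $x$, we see that maximal tori of reductive $O$-groups lift from $\Ob$ to $O$.

\begin{lem}\label{l.split}
(a) If $G$ is a simple $O$-group, then $G(O)\to G(\Ob)$ is surjective.

(b) Let $M$ be a split reductive group. An $M$-torsor over $O$ which is trivial over $\Ob$ is trivial.
\end{lem}

\begin{proof}
(a) Each element of $G(\Ob)$ is a product of two regular semisimple ones. Lift the tori containing them and apply Lemma~\ref{l.tori}.

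(b) Let $E$ be the torsor. Lift a split maximal torus of ${}^EM^{\ad}$ from $\Ob$ to $O$. By Lemmas~\ref{l.tori} and~\ref{l.st}(a), ${}^EM$ has a Borel subgroup over $F$, and hence over $O$. So $E$ reduces to a split solvable group, and is trivial because $O$ is semilocal.
\end{proof}

The next proposition is the key to the anisotropic case.

\begin{prop}\label{p.open}
Let $k\subset O$ be an infinite field, $G_0$ a split simply connected simple group, and $\cE$ a $G_0$-torsor over an open neighborhood $U$ of $0$ in $\bbA^d_k$. Assume that $\cE$ becomes trivial over the fraction field of the strict henselization of $\bbP^d_k$ at every point of codimension one. Then for every $y\in\fm^d$ the fibers $\cE_y$ and $\cE_0$ are isomorphic over $F$.
\end{prop}

\begin{proof}
Let $D\subset\bbP^d\setminus U$ be a prime divisor. Over the completion of $k(\bbP^d)$ at $D$, the torsor $\cE$ splits in a finite unramified Galois extension. Twisting by a cocycle, we obtain an action of the Galois group on the Bruhat--Tits building of $G_0$ over that extension. This action has a fixed point. Since $G_0$ is split and simply connected, we may therefore assume that the cocycle takes values in a standard parahoric subgroup.

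The corresponding group scheme $\mathcal G$ is smooth and affine, with generic fiber $G_0$. Its special fiber is an extension of a split reductive group $M_D$ by a split unipotent group \cite[4.6]{BT}. By gluing and spreading out, $\cE$ extends to a $\mathcal G$-torsor $V_D$ over a neighborhood $\Omega_D$ of the generic point of $D$. We shrink $\Omega_D$ so that $D^0=\Omega_D\setminus U$ is open in $D$, and so that the above description of the special fiber holds over $D^0$. Let $\eta_D$ be the induced $M_D$-torsor on $D^0$. A field-valued point of $D^0$ lifts to $V_D$ as soon as $\eta_D$ is trivial at that point.

Let $Z$ be the complement of the union of the sets $D^0$ in $\bbP^d\setminus U$. It is closed and of codimension $\ge2$ in $\bbP^d$. Choose a basis $e_1,\dots,e_d$ of $k^d$ such that the projective lines through $0$ in these directions avoid $Z$. We move from $0$ to $y$ one coordinate at a time. It thus suffices to compare the fibers at $y'$ and $y'+ce$, where $y'\in\fm^d$, $0\ne c\in\fm$ and $e$ is one of the $e_i$.

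Let $\Lambda$ be the projective line through $0$ in the direction $e$. Choose a finite Galois extension $k'/k$ which splits the torsors $\eta_D$ at the finitely many points of $\Lambda\setminus U$. Let $g\in k[t]$ be a monic polynomial of degree $\ge2$, with $g(0)g(1)\ne0$, each of whose roots generates $k'$. Define $\phi\colon\bbP^1_F\to\bbP^d_F$ by
\[ \phi(t)=y'+f(t)\,e,\qquad f(t)=c\,\frac{g(1)\,t}{g(t)} . \]
Then $\phi(0)=\phi(\infty)=y'$ and $\phi(1)=y'+ce$. We claim that $\phi^*\cE$ extends to $\bbP^1_F$.

Let $P$ be a closed point with $\phi(P)\notin U$. Put $F'=F(P)$ and $\theta=t(P)$, and let $O'$ be the integral closure of $O$ in $F'$. The point $\phi(P)$ extends to an $O'$-point $s$ of $\bbP^d\setminus U$. As $y'\in\fm^d$, the closed points of $s$ lie on $\Lambda$. So $s$ avoids $Z$, and factors through one of the sets $D^0$.

Let $\mathfrak n$ be a maximal ideal of $O'$. Since $0\in U$, the reduction of $f(\theta)$ at $\mathfrak n$ is not $0$. As $c\in\mathfrak n$, this forces $\theta$ to be integral at $\mathfrak n$, with reduction a root of $g$. Hence $O'/\mathfrak n$ contains $k'$, and $s^*\eta_D$ is trivial modulo $\mathfrak n$.

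By Lemma~\ref{l.split}(b), $s^*\eta_D$ is trivial. So $\phi(P)$ lifts to $V_D$. Since $V_D$ is smooth over $\Omega_D$, the torsor $\phi^*\cE$ is trivial over the completion of $F(t)$ at $P$. This proves the claim.

Finally, a torsor on $\bbP^1_F$ under a reductive $F$-group has isomorphic fibers at all rational points; apply \cite[Corollaire 3.10]{Gi2} to the group twisted by one fiber.
\end{proof}

\section{Chains of torsors}\label{s.chain}

Let $G_0$ be a split simply connected simple $\bbZ$-group, and let $\nu$ be as in \S\ref{s.hens} for $H=G_0$.

For a torus $T$ over a ring, let $B$ be the finite \'etale scheme $\underline{\mathrm{Hom}}(\mu_\nu,T)$. A unit $z$ on $B$ defines a $\mu_\nu$-torsor over $B$. Push it forward along the tautological map $\mu_\nu\to T_B$ and take its norm. The result is a $T$-torsor $\partial(z)$, whose class is multiplicative in $z$ and killed by $\nu$. Over a field, these classes include the image of $H^1(\mu_\nu)$ under every homomorphism $\mu_\nu\to T$.

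Let $E$ be a $G_0$-torsor. A \emph{move} from $E$ is a pair $(x,z)$. Here $x$ is a regular element of $\Lie({}^EG_0^{\ad})$, with associated maximal torus $T_x\subset{}^EG_0$, and $z$ is a unit on $\underline{\mathrm{Hom}}(\mu_\nu,T_x)$. The move leads to the twist $E'$ of $E$ by $\partial(z)$. Since $T_x$ is also a maximal torus of ${}^{E'}G_0$, the move $(x,z^{-1})$ leads back from $E'$ to $E$.

Chains of $n$ successive moves from $E$ are parametrized by a scheme $\cC_n(E)$. It is obtained from the base by repeatedly passing to an open subscheme of a vector bundle. In particular, its points lift modulo the Jacobson radical of any ring.

We will call a simply connected simple group \emph{good} if it is not trialitarian and, in type $E_6$, has trivial Tits algebra. We treat two kinds of data together, each with a smooth scheme $Y$ of solutions:

\smallskip
(A) a good group $G$ and a $G$-torsor $X$, with $Y=X$;

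\smallskip
(B) a $G_0$-torsor $E$ and an integer $n$, with $Y$ the scheme of chains of $n$ moves from $E$ together with a trivialization of the last torsor.

\begin{lem}\label{l.spec}
Let $(K,v)$ be mild and inessential, with valuation ring $R$ and infinite residue field $\kappa$. For a datum over $R$, we have $Y(K)\ne\emptyset$ if and only if $Y(\kappa)\ne\emptyset$.
\end{lem}

\begin{proof}
One direction is Hensel's lemma. For the other we use Guo's theorem~\cite{Gu}: two torsors under a reductive group over a valuation ring are isomorphic if their generic fibers are. This settles (A).

In (B), we may assume that all $W$-torsors split over $K^t$. Indeed, this is automatic if $p\notin\Sigma$. If $p\in\Sigma$, the wild inertia group has a complement, as $\cd_p(\Pi)\le1$, and passing to its fixed field changes neither $\kappa$ nor $vK$.

Now consider a move $(x,z)$ from a torsor $E'$ over $K$. By Proposition~\ref{p.loop}(c), the pair $(E',T_x)$ extends to $R$. We may replace $x$ by an element which is regular over $R$ and defines the same torus. Since $vK$ is $\nu$-divisible, we may also replace $z$ by a unit over $R$. Thus each move extends to $R$. By Guo's theorem these moves fit together into a chain over $R$ from the given torsor to the trivial one.
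\end{proof}

Consider the following lifting property, for one kind of data.
\begin{equation}\label{e.L}
\parbox{0.84\textwidth}{Let $k$ be an infinite $\Sigma$-finite field, and let $O\supset k$ be a Brauer-henselian ring whose fraction field $F$ is an ultrapower of $k$. For every datum over $k$, if $Y(\Ob)\ne\emptyset$ then $Y(k)\ne\emptyset$.}
\end{equation}
Note that here $Y(k)\ne\emptyset$ is equivalent to $Y(F)\ne\emptyset$.

\begin{prop}\label{p.lg}
Assume that~\eqref{e.L} holds for one kind of data. Consider a datum of that kind over an infinite $\Sigma$-finite field $K$. Suppose that $Y$ has a point over each real closure of $K$, and over $K_v$ for each minimal essential valuation $v$. Then $Y(K)\ne\emptyset$.
\end{prop}

\begin{proof}
{\bf Step 1.} We first prove the conclusion for a field $k$ such that $Y$ has a point over each real closure, and over $k_u$ for \emph{every} nontrivial valuation $u$.

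Let $\cV$ be the set consisting of the minimal essential valuations of $k$, the natural valuations of its non-archimedean orderings, and the absolute values of its archimedean orderings. It is finite by Lemma~\ref{l.min}. If $\cV$ is empty, then $\cd_\ell(k)\le1$ for $\ell\in\Sigma$ by Corollary~\ref{c.br}, and all torsors in question are trivial by Lemma~\ref{l.st}.

Otherwise let $\tau_1,\dots,\tau_s$ be the distinct topologies defined by $\cV$. Say that $\tau_i$ is of the first type if it is defined by an absolute value, and of the second type otherwise. In the second case, the valuations defining $\tau_i$ form a directed set $J_i$ under coarsening. The union of their rings is $k$, and the sufficiently coarse ones are inessential. Let $J={\mathbb N}\times\prod J_i$, and let $F$ be the ultrapower of $k$ for an ultrafilter on $J$ containing all final segments. We define valuation rings $O_i\supset k$ of $F$.

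For the first type, $O_i$ is the ring of bounded elements. Its residue field contains the completion of $k$, over which $Y$ has a point.

For the second type, $O_i$ is the ultraproduct of the rings of the valuations $u\in J_i$. The datum is defined over a finitely generated subring of $k$, hence over the ring of $u$ when $u$ is coarse enough. By Lemma~\ref{l.spec}, $Y(\kappa(u))\ne\emptyset$ for such $u$. So $Y$ again has a point over the residue field of $O_i$.

The $O_i$ are pairwise incomparable, by the approximation theorem for the $\tau_i$. Thus $O=\bigcap O_i$ satisfies $Y(\Ob)\ne\emptyset$. In view of~\eqref{e.L}, it remains to show that $O$ is Brauer-henselian.

A finite extension $F'/F$ is an ultraproduct of finite extensions $L_j/k$. A nonzero $\Sigma$-torsion class $\alpha\in\Br(F')$ is represented by an ultraproduct of division algebras $A_j$ over $L_j$, of the same degree. By Corollary~\ref{c.br}, $A_j$ stays nonsplit over some field $\Omega_j\supset L_j$. This field is either henselian for an extension of a valuation in $\cV$, or real closed and archimedean. We may assume that the corresponding element of $\cV$ is independent of $j$; let it define $\tau_i$. The ultraproduct $\Omega$ of the $\Omega_j$ then has a henselian valuation ring lying over $O_i$. So $\Omega$ contains a henselization of $F'$ at a maximal ideal of $O'$. As $\alpha_\Omega\ne0$, Step 1 is complete.

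\smallskip
{\bf Step 2.} In the general case, suppose $Y(K)=\emptyset$. Consider the valuations $w$ of $K$ with $Y(K_w)=\emptyset$. They are inessential, by hypothesis and Lemma~\ref{l.min}. The henselization at the intersection of a chain of valuation rings is the union of the corresponding henselizations. By Zorn's lemma, there is such a $w$ which is maximal for refinement. The field $K_w$ is mild by Lemma~\ref{l.mild}.

A datum of kind (A) is a torsor under $H=G_0\rtimes(G_0^{\ad}\rtimes\Delta)$, where $G_0$ is the split form of $G$ and $|\Delta|\le2$. This group has the form considered in \S\ref{s.hens}. Suppose that the associated quadratic extension $L/K$ is wildly ramified at $w$. Then $\cd_2(K_w)\le1$, so $Y(L_w)=\emptyset$ by Lemma~\ref{l.st}(b). We may then replace $K$ by $L$; the hypotheses and the maximality of $w$ are preserved.

For either kind, the datum now extends to the valuation ring of $K_w$, by Proposition~\ref{p.loop}(c). Its reduction is a datum of the same kind over the $\Sigma$-finite field $k=\kappa(w)$. Lang's theorem shows that $k$ is infinite, and Hensel's lemma shows that $Y(k)=\emptyset$.

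Let $u$ be a nontrivial valuation of $k$. By maximality, $Y$ has a point over $K_{u\circ w}$. This field is mild and inessential for $w$, with residue field $k_u$. So $Y(k_u)\ne\emptyset$ by Lemma~\ref{l.spec}. Similarly, every real closure of $k$ is the residue field of a real closure of $K_w$, so $Y$ has a point over it. This contradicts Step 1.
\end{proof}

\begin{lem}\label{l.padic}
If $v$ is of $p$-adic type, then $H^1(K_v,G)$ is trivial for every good group $G$.
\end{lem}

\begin{proof}
The field $K_v$ is mild and inessential for $v_0$. So $G$ and any $G$-torsor extend to the ring of $v_0$, by Proposition~\ref{p.loop}(c). The residue field is henselian and its completion is a $p$-adic field. Now apply Kneser's theorem \cite[Theorem 6.4]{PR} and Hensel's lemma.
\end{proof}

\begin{thm}\label{t.chain}
Over an infinite $\Sigma$-finite field $K$, every $G_0$-torsor $E$ is joined to the trivial torsor by a chain of $\delta(K)+1$ moves.
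\end{thm}

\begin{proof}
Property~\eqref{e.L} holds for data of kind (B). Indeed, a chain over $\Ob$ lifts to $O$, and the last torsor is trivial by Lemma~\ref{l.split}(b). By Proposition~\ref{p.lg} it is therefore enough to find a chain over each of the local fields listed there. A shorter chain will do, as we can add moves with $z=1$. We argue by induction on $\delta(K)$.

Over a real closed field, $E$ comes from a maximal torus of $G_0$ \cite[11.1]{St}. This torus is a product of quasi-trivial tori and circles, and the cohomology of a circle comes from $\mu_2$. So one move suffices.

If $v$ is of $p$-adic type, use Lemma~\ref{l.padic}. Otherwise $K_v$ is mild, and we take $\cE$ and $\rho=(\rho_1,\dots,\rho_r)$ as in Proposition~\ref{p.loop}(b). The $\rho_j$ commute, so we may perform the $r=r(v)$ twists one at a time. At each stage, $\rho_j(\mu_{q_j})$ lies in a maximal torus defined over $K_v$, because it is central in its connected reductive centralizer. So $E$ is joined to $\cE$ by $r(v)$ moves over $K_v$.

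If $\kappa(v)$ is finite, then $\cE$ is trivial. If not, the induction hypothesis and Hensel's lemma join $\cE$ to the trivial torsor by $\delta(\kappa(v))+1$ moves. We conclude by~\eqref{e.delta}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s.hasse}

Twists of a good group $G$ by $G$-torsors are good. Hence Theorem~\ref{thm2} follows from the next statement and Lemma~\ref{l.min}, with $\Sigma$ the set of prime divisors of $m$.

\begin{thm}\label{t.hasse}
Let $K$ be $\Sigma$-finite and let $G$ be a good $K$-group. A $G$-torsor is trivial if it is trivial over each real closure of $K$ and over $K_v$ for each minimal essential valuation $v$.
\end{thm}

\begin{proof}
For finite $K$ this is Lang's theorem. By Proposition~\ref{p.lg}, it suffices to verify~\eqref{e.L} for data of kind (A). So let $G$ and $X$ be defined over $k\subset O\subset F$, and let $\bar x\in X(\Ob)$.

\medskip\noindent
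{\bf Case 1. $G={}^EG_0$ for a $G_0$-torsor $E$.} Then $X$ is the scheme of isomorphisms from $E$ to another $G_0$-torsor $E'$ over $k$. By Theorem~\ref{t.chain}, there is a chain $c\in\cC_n(E)(k)$ with a trivialization of its last torsor. Transport $c$ by $\bar x$ to a point of $\cC_n(E')(\Ob)$, and lift it to $c'\in\cC_n(E')(O)$. By Lemma~\ref{l.split}, the last torsor of $c'$ has a trivialization lifting the given one.

Now reverse both chains. We obtain a $k$-point $y_0$ and an $O$-point $y$ of $\cC=\cC_n(G_0)$, which agree modulo $\fm$. Let $\cE$ be the last torsor of the universal chain on $\cC$. Its fibers at $y_0$ and $y$ are $E$ and $E'_O$. Moreover, $y_0$ has a neighborhood which is open in an affine space.

If $p=\Char(k)$ divides $\nu$, we make one adjustment. Let $q$ be the $p$-part of $\nu$, and redefine $\cC$ by letting each move $(x,z)$ twist by $\partial(z^q)$. As $k$, $O$ and $\Ob$ are perfect, the previous paragraph remains valid.

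In all cases, then, $\cE$ is obtained from the trivial torsor by successive twists by torus torsors whose order is invertible in $k$. Let $\Omega\supset k(\cC)$ be the fraction field of a strictly henselian discrete valuation ring containing $k$. Then $\cd_\ell(\Omega)\le1$ for $\ell\ne\Char(k)$, so all these twists are trivial over $\Omega$, by Lemma~\ref{l.st}(b). Proposition~\ref{p.open} therefore applies. It gives $E_F\simeq E'_F$, that is, $X(F)\ne\emptyset$.

\medskip\noindent
{\bf Case 2. $G=\mathrm{SL}_1(A)$.} Here $X$ is given by an equation $\mathrm{Nrd}(x)=\lambda$. Lift $\bar x$ to $x\in A\otimes O$. Then $\lambda/\mathrm{Nrd}(x)\in1+\fm$. By Lemma~\ref{l.tori}, this element is a norm from any maximal \'etale subalgebra of $A\otimes O$. So $X(O)\ne\emptyset$.

\medskip\noindent
{\bf Case 3. $X(k_1)\ne\emptyset$ for a separable quadratic extension $k_1/k$.} The ring $O_1=O\otimes_k k_1$ is Brauer-henselian. By Lemma~\ref{l.split}(a), the map $X(O_1)\to X(\Ob_1)$ is surjective. Let $\sigma$ generate $\Gal(k_1/k)$. Choose a maximal torus $\overline T\subset G_{\Ob}$ and an element $t\in\overline T(\Ob_1)$ such that $t^{-1}\sigma(t)$ is regular. This is possible because the residue fields are infinite.

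Lift $\bar xt$ to $x\in X(O_1)$. The element $g$ of~\eqref{e.quad} reduces to $t^{-1}\sigma(t)$, so it is regular semisimple in every fiber. Thus $xT$ descends to a torsor under an $O$-torus $T$ lifting $\overline T$. This torsor contains the $\Ob$-point $\bar x$. By Lemma~\ref{l.tori} it has an $O$-point, and so does $X$.

\medskip\noindent
{\bf Case 4. $G$ is any good group.} After an extension of degree $\le2$, the group $G$ is of inner type. Unless it is of type $A$, its Tits algebras then have $2$-power order in the Brauer group. By Merkurjev's theorem they are split by a tower of quadratic extensions. (In characteristic $2$ they are trivial, since $k$ is perfect.)

So there is a tower $k=k_0\subset\dots\subset k_r$ of separable quadratic extensions such that $G_{k_r}$ falls under Case 1 or Case 2. Each pair $k_j\subset O\otimes_kk_j$ satisfies the hypotheses of~\eqref{e.L}. Hence $X(k_r)\ne\emptyset$, and repeated use of Case 3 gives $X(k)\ne\emptyset$.
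\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s.fin}

Call a simply connected simple group \emph{admissible} if it satisfies condition (b) of Theorem~\ref{thm1}. By Shapiro's lemma and Lemma~\ref{l.fin}(c), it suffices to show that $H^1(K,G)$ is finite for every $\Sigma$-finite field $K$ and every admissible $K$-group $G$. We may assume that $K$ is infinite, and we argue by induction on $\delta(K)$.

\medskip\noindent
{\bf Case 1. $G$ is of type $D_4$.} The automorphism group of the root system is solvable, so Lemma~\ref{l.fin}(b) applies.

\medskip\noindent
{\bf Case 2. $G$ is of inner type $E_6$, with Tits algebra of index $3$.} All twists ${}^XG$ have the same property. By Lemma~\ref{l.fin}(b), it is enough to find a maximal torus of $G$ with solvable splitting field.

The sum $V$ of three copies of the $27$-dimensional representation is defined over $K$. A general vector of $V$ spans a general $3$-dimensional subspace of the $27$-dimensional one. In every characteristic, the stabilizer of such a subspace has as its reduced identity component a subsystem subgroup $A$ of type $A_2$, which fixes the subspace pointwise~\cite{GL}.

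The group $A$ is defined over $K$. This is clear if $K$ is perfect. Otherwise $\Char(K)>5$. Geometrically, $V$ is the degree one part of a $\bbZ/3$-grading of the Lie algebra of $E_8$, and centralizers in $E_8$ are then smooth. Taking fixed points of the grading automorphism, we see that the stabilizer of our vector in $E_6A_2$ is smooth, with identity component $A$. So its stabilizer in $G$ is smooth too.

Now $A$ and its centralizer generate a $K$-subgroup of $G$ of type $A_2^3$. Every maximal torus of this subgroup has solvable splitting field.

\medskip\noindent
{\bf Case 3. $G$ is good and not of type $D_4$.} By Theorem~\ref{t.hasse} and Lemma~\ref{l.min}, it suffices to prove finiteness over each of the local fields. For real closed fields this is in~\cite{BS}, and for valuations of $p$-adic type it is Lemma~\ref{l.padic}.

We change notation accordingly. From now on $(K,v)$ is mild, with valuation ring $R$. Its residue field $\kappa$ is $\Sigma$-finite, and by~\eqref{e.delta} the induction hypothesis applies to all finite extensions of $\kappa$. If the quadratic extension over which $G$ becomes inner is wildly ramified, we replace $K$ by it. This is allowed by Lemma~\ref{l.st}(b).

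For $\ell\in\Sigma$ different from $\Char(\kappa)$, Hensel's lemma shows that each finite extension of $K$ has finitely many $\ell$-th power classes. Together with Lemma~\ref{l.st}(b), this shows that $H^1(K,T)$ is finite for every $\Sigma$-torus $T$. Since the center of $G$ lies in a maximal torus, the map $H^1(K,G)\to H^1(K,\Aut(G))$ has finite fibers. It remains to show that the groups ${}^XG$ fall into finitely many isomorphism classes.

Apply Proposition~\ref{p.loop} to $H=\Aut(G_0)$. Each ${}^XG$ is given by a cocycle $z\colon\Pi\to S$, and all these cocycles have the same image in $\mathrm{Hom}(\Pi,\Delta)$. There are finitely many possibilities for $z|_I$. Fix $z$, with its associated $\cE$ and $\rho$, and let $Z$ be the centralizer of $\rho(\mu)$ in ${}^{\cE}H^0$. It is a smooth affine $R$-group.

Let $z'$ be another of our cocycles, with $z'|_I=z|_I$. By~\eqref{e.rho}, $\sigma\mapsto z'_\sigma z_\sigma^{-1}$ is a cocycle of $\Pi/I$ with values in $Z(R^{sh})$. So $z'$ comes from $H^1(R,Z)$, which embeds in $H^1(\kappa,Z)$ by Hensel's lemma.

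Suppose first that $G$ is of type $E_6$ and $\rho=1$. Then the groups in question extend to $R$ and are determined by their reductions. These reductions have trivial Tits algebras and a fixed quasi-split inner form. They are finite in number, by the induction hypothesis for that form.

In all other cases we show that $H^1(\kappa,Z)$ is finite, by checking the hypotheses of Lemma~\ref{l.fin}(c). Every twist $Z'$ of $Z_\kappa$ by a $Z$-torsor is the group of fixed points of $\mu$ acting on a $\kappa$-form $\overline G$ of $G_0^{\ad}$.

Consider an automorphism of a connected reductive group whose order is a power of a prime $\ell\ne\Char(\kappa)$. Its fixed group has reductive identity component, and its component group is an $\ell$-group. This follows from Steinberg's connectedness theorem \cite[8.2]{St2}, applied to the simply connected cover of the derived group. By iteration, $Z'^0$ is reductive and $Z'/Z'^0$ is a solvable $\Sigma$-group. The Weyl group of $Z'^0$ is a subquotient of that of $\overline G$. The radical of $Z'^0$ lies in a maximal torus of $\overline G$, so it is a $\Sigma$-torus.

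By the induction hypothesis, it only remains to see that a factor $D$ of $Z'^0$ of type $E_6$ is admissible. Such a factor can occur only if $\overline G$ is of type $E_7$ or $E_8$ and $\rho\ne1$. It is then a subsystem subgroup.

In type $E_7$, the $27$-dimensional representation of $D$ occurs once in $\Lie(\overline G)$. So the Tits algebra of $D$ is trivial.

In type $E_8$, the centralizer of $D$ is a form $\mathrm{SU}(B)$ of $\mathrm{SL}_3$, and it contains $\rho(\mu)$. The representation $27\otimes3$ occurs once in $\Lie(\overline G)$, so the Tits algebra of $D$ is Brauer equivalent to $B$ or to its opposite. If $\rho(\mu)$ is not central in $\mathrm{SU}(B)$, the weight decomposition for the diagonalizable group $\mu$ gives nontrivial idempotents in the degree $3$ algebra $B$. Then $B$ is split. If $\rho(\mu)$ is central, the common center of $\mathrm{SU}(B)$ and $D$ is a quotient of $\mu$, hence is isomorphic to $\mu_3$. Then $D$ is of inner type, with Tits algebra of index $1$ or $3$.

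Thus $D$ is admissible in every case, and Theorem~\ref{thm1} is proved. \qed

\begin{remark}\label{rem.E6}
The restriction in type $E_6$ comes from \S\ref{s.hasse}. Proposition~\ref{p.open} needs a simply connected structure group, so it reaches only groups with trivial Tits algebras. Tits algebras of $2$-power order are removed by quadratic descent, and inner type $A$ is treated directly. Neither method applies to a Tits algebra of exponent $3$ in type $E_6$. We do not know whether Theorems~\ref{thm1} and~\ref{thm2} hold for all groups of this type.
\end{remark}

\end{document}
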